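# Zero-Error Network Function Computation for Binary Sources: A Dichotomy for Boolean and Symmetric Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the zero-error computation of a fixed function of binary sources at the single sink of an arbitrary directed acyclic network. For a parity, the computing capacity is known to be a minimum cut. We prove that for every other nonconstant Boolean or symmetric function, the problem contains general network coding. This applies already to the arithmetic sum and the maximum of two bits. Specifically, every network coding instance can be transformed into a network whose computing capacity meets a cut-set bound if and only if the instance can be solved on a set of message tuples of full exponential size. Hence the computing capacities of any one such function determine the closure of the entropy region, it is undecidable whether the capacity equals a given integer, and no upper bound that can be evaluated exactly is always tight. The proof rests on a rigidity theorem for asymptotically optimal codes. That theorem also shows that the capacity of the binary maximum over the reverse butterfly network is strictly less than 2, a case left open by Guang, Yeung, Yang and Li.

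## I. Introduction

In this paper, we consider a directed acyclic network with $s$ source nodes, each generating a string of bits, and one sink node. For all possible strings, the sink must evaluate a target function $f:\{0,1\}^s\to\mathcal O$ in every position. The computing capacity is the supremum of the number of evaluations per use of the network. We fix $f$, let the network vary, and ask for which $f$ the capacity has a general characterization.

### A. Related Works

Function computation has long been studied for small source coding systems [2]–[4], and symmetric functions are the main class considered in sensor networks [5]. Appuswamy *et al.* [6] investigated the single-sink model used here. They found the capacity for trees, for the identity function, for linear functions over a finite field (see also [10], [21]), and for the arithmetic sum over one non-tree network. General upper bounds were given by Huang *et al.* [7] and Guang *et al.* [8]. For the binary maximum over the reverse butterfly network, it was shown in [8] that no finite code attains the upper bound 2. Whether codes can approach it was left open.

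Guang and Zhang [1] solved the two-encoder models for the binary arithmetic sum $X+Y$, and thereby found networks on which the bound of [8] is not tight. Zhang, Yang and Guang [9] extended the asymmetric case to arbitrary sources and functions. These results raise the question whether a better bound could determine the capacity of all networks, at least for a function as simple as $X+Y$.

With several sinks, strong negative results are known. Sum-networks [10] and two-unicast networks [11] are as hard as general network coding. Network coding in turn captures the closure $\overline{\Gamma_p^*}$ of the entropy region [12]. Exact solvability of networks is undecidable [13], and Yashfe [14], building on [22], proved that membership in $\overline{\Gamma_p^*}$ is undecidable. We know of no earlier result of this kind for a single sink and a fixed function.

### B. Contributions and Organization of the Paper

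We classify all target functions of binary sources that are Boolean (two-valued) or symmetric. Parities are solved by a minimum cut. For every other nonconstant function, determining the capacity is at least as hard as deciding the solvability of arbitrary network coding instances, in the asymptotic sense of Definition 1. For Boolean functions this holds in the unit-capacity model of [6]–[8]. For symmetric functions with more than two values, two edges of our network carry ternary symbols.

With a single sink, no intermediate node is required to decode anything. For a parity, one source can even cancel in advance the interference that it causes to the other. Our main technical result is that this is impossible for the arithmetic sum and for AND. When certain cuts are asymptotically tight, each source must essentially split its string into two blocks of coordinates, and each block must cross the network free of interference. For the arithmetic sum, the proof starts from the sumset inequality of [1]. For AND, it uses a perturbation argument.

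Section II presents the model. Section III states the classification and derives it from the rigidity theorem, which is proved in Section IV. Section V gives applications to upper bounds, and Section VI concludes the paper.

## II. Model of Network Function Computation

A *network* $\mathcal N$ is a finite directed acyclic graph with source nodes $\sigma_1,\dots,\sigma_s$ that have no incoming edges, a sink $\rho$, and a capacity $c_e>0$ on each edge $e$. An edge of integer capacity is equivalent to a bundle of unit edges. Logarithms are to base 2, and $[k]=\{1,\dots,k\}$.

In a $(k,m)$ *code*, each source generates a vector in $\{0,1\}^k$. Each edge $e$ carries one of at most $2^{c_em}$ messages, chosen as a function of what is available at its tail. The code is *admissible* if the sink outputs the $k$ coordinatewise values of $f$ for all inputs. The *computing capacity* $\mathcal C(\mathcal N,f)$ is the supremum of $k/m$ over admissible codes.

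We work with sequences of codes with $m\to\infty$ and allow $2^{c_em+o(m)}$ messages on edge $e$. This does not change the capacity. Since codes can be repeated, $\mathcal C(\mathcal N,f)\ge\kappa$ for a positive integer $\kappa$ if and only if there is such an admissible sequence with $k=\kappa m$.

A *network coding instance* $\mathcal I$ consists of:

- a directed acyclic graph $\mathcal G$ with nonnegative integer capacities $c_e$;
- nodes $o_1,\dots,o_p$ without incoming edges, where $o_i$ holds a message $V_i$ of nonnegative integer rate $r_i$;
- a finite set $\mathcal D$ of demands, where $j\in\mathcal D$ requires a node $d_j$ to decode $V_{i(j)}$.

**Definition 1.** The instance $\mathcal I$ is *weakly solvable* if there is a sequence of codes, with at most $2^{r_im+o(m)}$ values for $V_i$ and at most $2^{c_em+o(m)}$ messages on edge $e$, that meets all demands on a set $\mathcal W$ of message tuples with
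$$\log|\mathcal W|=m\sum_i r_i-o(m).$$

Achievability with zero or vanishing error implies weak solvability. The definition in addition allows slightly dependent messages, as in [15]. We do not claim that these notions coincide, and Section V does not need them to.

Edges of capacity 0 and messages of rate 0 can be deleted, because we can restrict $\mathcal W$ to a subset on which their $2^{o(m)}$ possible values are fixed. We assume that this has been done and that at least one demand remains.

## III. Characterization of the Target Functions

We call $f$ a *parity* if, after renaming its values, $f=\bigoplus_{i\in I}x_i$ for a nonempty $I\subseteq[s]$. We call $f$ *symmetric* if it depends only on $x_1+\dots+x_s$.

**Theorem 1.** *Let $f:\{0,1\}^s\to\mathcal O$ be nonconstant, and either two-valued or symmetric.*

*(a) If $f$ is a parity, then for every network $\mathcal N$,*
$$\mathcal C(\mathcal N,f)=\min_{i\in I}\operatorname{mincut}(\sigma_i,\rho).$$

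*(b) Otherwise, there is an algorithm that transforms every instance $\mathcal I$ into a network $\mathcal N$ and an integer $\kappa$ such that $\mathcal C(\mathcal N,f)\le\kappa$, and*
$$\mathcal C(\mathcal N,f)=\kappa\iff\mathcal I\text{ is weakly solvable}.$$
*If $f$ is two-valued, all capacities in $\mathcal N$ are integers. Otherwise all but two are integers, and these two are integer multiples of $\log3$.*

Part (a) is known [6], [21]; real capacities follow from integer ones by scaling and approximation. Part (b) will be reduced to the two functions $x\wedge y$ and $x+y$. For these we let $q$ be the number of values, 2 and 3 respectively.

**Definition 2.** Fix $f\in\{\wedge,+\}$ and positive integers $\alpha,\beta$. Let $n_1=\alpha m$, $n_2=\beta m$ and $k=n_1+n_2$. A *tight butterfly code* is a sequence of systems of functions of $x,y\in\{0,1\}^k$,
$$U(x),\ A(x),\ V(y),\ B(y),\qquad M(U,V),\ N(U,V),\qquad L(M,B),\ R(N,A),$$
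such that $(L,R)$ determines $f(x,y)$ for all $x,y$. Up to $o(k)$, the logarithms of the alphabet sizes are at most as follows.

| $U,B,M$ | $V,A,N$ | $L$ | $R$ |
|---|---|---|---|
| $n_1$ | $n_2$ | $n_1\log q$ | $n_2\log q$ |

This is a code for the reverse butterfly network with its middle edge replaced by an arbitrary network. The obvious example splits $[k]$ into sets $S,T$ of sizes $n_1,n_2$ and takes $M=U=x_S$, $B=y_S$, $N=V=y_T$ and $A=x_T$. The next theorem shows that, as in this example, the middle network must always deliver $U$ and $V$ separately.

For random variables, write $P\preceq Q$ if $H(P|Q)=o(k)$, and $P\simeq Q$ if also $Q\preceq P$. Both relations are transitive. Replacing a variable by an equivalent one changes any entropy by $o(k)$.

**Theorem 2.** *For every tight butterfly code, there are distributions of $(x,y)$ under which*
$$H(U,V)=k-o(k),\qquad M\simeq U,\qquad N\simeq V.$$

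The proof is deferred to Section IV.

### A. Proof of Theorem 1(b) for $x\wedge y$ and $x+y$

We test each demand by masking the demanded message with a key, an idea also used in the two-unicast reduction of [11]. Let
$$\alpha=\sum_{j\in\mathcal D}r_{i(j)},\qquad\beta=\sum_i r_i,\qquad\kappa=\alpha+\beta.$$
The network $\mathcal N$ contains $\mathcal G$, new nodes $\sigma_1,\sigma_2,u,v,t_1,t_2,\rho$, and new nodes $\mu_j,\mu_j',\nu_j$ for each $j\in\mathcal D$. For each $i$, list the demands $j_1,\dots,j_l$ for $V_i$ and add the path
$$o_i\to\mu_{j_1}\to\mu_{j_1}'\to\cdots\to\mu_{j_l}\to\mu_{j_l}'\to v,$$
all of whose edges have capacity $r_i$. Let $K_j$ be the message on $\mu_j\to\mu_j'$. The other new edges are listed below.

| Edge | Capacity | Message |
|---|---|---|
| $\sigma_1\to u$ | $\alpha$ | $U$ |
| $\sigma_1\to t_2$ | $\beta$ | $A$ |
| $\sigma_2\to o_i$ | $r_i$ | $V_i$ |
| $\sigma_2\to t_1$ | $\alpha$ | $B$ |
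| $u\to\mu_j$ and $u\to v$ | $\alpha$ | |
| $\mu_j'\to\nu_j$ | $r_{i(j)}$ | |
| $d_j\to\nu_j$ | $r_{i(j)}$ | $P_j$ |
| $\nu_j\to t_1$ | $r_{i(j)}$ | $M_j$ |
| $v\to t_2$ | $\beta$ | $N$ |
| $t_1\to\rho$ | $\alpha\log q$ | $L$ |
| $t_2\to\rho$ | $\beta\log q$ | $R$ |

When $y$ is the all-one vector, $f(x,y)$ determines $x$. Hence $(U,A)$ determines $x$, which gives the cut-set bound $\mathcal C(\mathcal N,f)\le\kappa$.

**Direct Part.** Suppose that $\mathcal I$ is weakly solvable. Take disjoint coordinate sets $S,T$ with $|S|=\alpha m$ and $|T|=\min\{\beta m,\lfloor\log|\mathcal W|\rfloor\}$.

Source $\sigma_2$ sends $y_S$ to $t_1$ and maps $y_T$ injectively to a tuple $(V_i)_i\in\mathcal W$. Source $\sigma_1$ sends $x_T$ to $t_2$ and $U=x_S$ to $u$, which forwards it on all outgoing edges. Split $U$ into keys $U_j$ of $r_{i(j)}m$ bits, and regard $U_j$ and $V_{i(j)}$ as elements of a cyclic group of order $2^{r_{i(j)}m+o(m)}$.

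Node $\mu_j$ removes the preceding key, if there is one, and sends $K_j=V_{i(j)}+U_j$. Node $\mu_j'$ forwards $K_j$. The code on $\mathcal G$ lets $d_j$ send $P_j=V_{i(j)}$, so $\nu_j$ can send $M_j=U_j$. Node $v$ removes the last keys and sends $y_T$. Now $t_1$ computes $f$ on $S$, and $t_2$ computes $f$ on $T$. This gives $\kappa m-o(m)$ evaluations with zero error, so $\mathcal C(\mathcal N,f)=\kappa$.

**Converse Part.** Suppose that $\mathcal C(\mathcal N,f)=\kappa$. With $V=(V_i)_i$ and $M=(M_j)_j$, we obtain a tight butterfly code. Take the distributions given by Theorem 2, and write $V_{-i}=(V_{i'})_{i'\ne i}$. Comparing $H(U,V)=k-o(k)$ and $M\simeq U$ with the alphabet sizes, we get
$$I(U;V)=o(k),\qquad I(U,V_i;V_{-i})=o(k),\qquad H(V)=\beta m-o(k),\tag{1}$$
and $H(M_j)=r_{i(j)}m-o(k)$ for all $j$.

Fix a demand $j$ and let $i=i(j)$. The message $N$ is a function of $(U,K_j,V_{-i})$, so $V_i\preceq(U,K_j,V_{-i})$. Since $K_j$ is a function of $(U,V_i)$,
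$$I(V_i;V_{-i}|U,K_j)\le I(U,V_i;V_{-i})=o(k).$$
Therefore
$$V_i\preceq(U,K_j).\tag{2}$$

Next, $M_j$ is a function of $(K_j,P_j)$, and $P_j$ is a function of $V$. By $M_j\preceq U$ and (1), we have $H(M_j|V)=r_im-o(k)$. Hence
$$H(K_j|M_j,P_j)=H(K_j|P_j)-H(M_j|P_j)\le H(K_j)-H(M_j|V)\le o(k).$$
Thus $K_j\preceq(U,P_j)$, and (2) gives $V_i\preceq(U,P_j)$. As $I(V_i;U|P_j)\le I(V;U)=o(k)$, we conclude that
$$H(V_{i(j)}|P_j)=o(k).\tag{3}$$

Order the values of $V_{i(j)}$ by decreasing conditional probability given $P_j$, and let $\iota_j$ be the position of the true value. Then $\mathbb E\log\iota_j\le H(V_{i(j)}|P_j)$. Comparison with the weights $1/(2l^2)$, $l\ge1$, gives $H(\iota_j)\le1+2\,\mathbb E\log\iota_j$, which is $o(k)$ by (3).

By (1), some value of $(\iota_j)_j$ is therefore taken by a set $\mathcal W$ of $2^{\beta m-o(m)}$ message tuples. On $\mathcal W$, each $P_j$ determines $V_{i(j)}$. Since $d_j$ computes $P_j$ from its incoming messages in $\mathcal G$, the instance is weakly solvable. ∎

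### B. Proof of Theorem 1(b) for the Other Functions

**Case 1: $f$ is two-valued and not a parity.** Its polynomial over $\mathbb F_2$ has a monomial containing two variables, say $x_1$ and $x_2$. For some values of the other variables, the restricted function then contains the monomial $x_1x_2$. It is thus AND, up to complementing inputs and output.

Use the network for AND, and join each further source to $t_1$ and $t_2$ by edges of capacity $\kappa$. The direct part still applies, since $t_1$ and $t_2$ receive all the further strings. In the converse part, fixing the further sources to the above values in every coordinate gives a code for AND.

**Case 2: $f=\phi(x_1+\dots+x_s)$ has at least three values.** For $z\in\{0,1,2\}$, consider the list $(\phi(z+w))_{0\le w\le s-2}$. The three lists are distinct. Otherwise $\phi$ would be constant on $\{0,\dots,s-1\}$, constant on $\{1,\dots,s\}$, or of period 2, and would have at most two values.

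Use the network for $x+y$, and join each further source to $\rho$ by an edge of capacity $\kappa$. A code for the sum gives a code for $f$. Conversely, by running the decoder for $f$ with all constant inputs of the further sources, we recover $x+y$ from $(L,R)$. ∎

## IV. Characterization of the Tight Butterfly Codes

In this section, we prove Theorem 2. We first show that $U$ and $V$ are blocks of coordinates. We then show that these blocks are complementary, and that $M$ and $N$ contain no interference.

We identify subsets of $[k]$ with binary vectors. A *$\lambda$-random set* contains each coordinate independently with probability $\lambda$. Let $d_H$ be the Hamming distance and $h_2$ the binary entropy function. Fano's inequality gives $H(P|P')\le kh_2(\epsilon)$ for binary vectors with $\mathbb E\,d_H(P,P')\le\epsilon k$ and $\epsilon\le1/2$. Likewise, over any fixed alphabet, $\mathbb E\,d_H(P,P')=o(k)$ implies $P\simeq P'$. An estimate that holds with error $o(k)$ for every fixed value of a parameter also holds when the parameter tends to its limit slowly enough.

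The following lemmas are proved in the Appendix. Lemma 1 is a form of Marton's transportation inequality [17]. Lemma 2 is a form of Han's inequality [18], and its last assertion is the conditioning argument used in [19].

**Lemma 1.** *If $P$ is a $\lambda$-random set and $I(P;\Theta)=o(k)$, then there is a $\lambda$-random set $P'$, independent of $\Theta$, with $\mathbb E\,d_H(P,P')=o(k)$.*

**Lemma 2.** *Let $\Phi=(\Phi_1,\dots,\Phi_k)$ and $C$ be random variables, and let $J_\lambda$ be a $\lambda$-random set independent of them. Then $\gamma(\lambda)=H(\Phi_{J_\lambda}|J_\lambda,C)$ is concave, and for $\lambda>0$,*
$$\sum_iH(\Phi_i|\Phi_{J_\lambda},J_\lambda,C)\le\gamma(\lambda)/\lambda.$$

**Lemma 3.** *Let $T\subseteq[k]$. Suppose that a uniform binary vector $Y_T$, a $\delta$-random set $E\subseteq T$ and a variable $C$ are mutually independent. If $Q\preceq(C,Y_T)$, then*
$$H(Q|C,E,Y_{T\setminus E})\ge\delta H(Q|C)-o(k).$$

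### A. The Source Messages Are Blocks of Coordinates

Fix a tight butterfly code. Taking $x$ to be all-one shows that $(V,B)$ determines $y$. Hence, whenever $y$ is random with entropy $k-o(k)$,
$$H(V)=n_2+o(k),\qquad I(V;B)=o(k).\tag{4}$$

Let $Y$ be uniform, and write $V=V(Y)$ and $B=B(Y)$. Let $Y=Y^0,Y^1,Y^2,\dots$ be conditionally independent copies given $V$, and put $B^t=B(Y^t)$. Each $Y^t$ is a function of $(V,B^t)$, and
$$I(Y;B^1,\dots,B^\ell)\le\ell\, I(V;B).\tag{5}$$
By exchangeability, for $\ell\ge2$,
$$\mathbb E\,\big|\{i:Y_i\ne Y_i^t\text{ for all }1\le t\le\ell\}\big|\le\frac{k}{\ell+1}.\tag{6}$$

**Lemma 4.** *Fix $\ell\ge2$. There are a random variable $\Theta$ and a set $T\subseteq[k]$ determined by $\Theta$ such that*

1. *$I(Y;\Theta)=o(k)$;*
2. *$H(Y_T|V,\Theta)\le kh_2\big(\frac1{\ell+1}\big)+o(k)$;*
3. *$\mathbb E|T|\ge n_2-o(k)$.*

*Proof for $f=x+y$.* Let $\tau=\log3-1$. We use the inequality of Guang and Zhang [1, Lemma 4]:
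$$|\{0,1\}^k+\mathcal Y|\ge2^k|\mathcal Y|^\tau\qquad\text{for all }\mathcal Y\subseteq\{0,1\}^k.\tag{7}$$
Fix two values $b,b'$ of $B$. For $d\in\mathbb Z^k$, let $\mathcal Y_d$ be the set of $y$ such that $y$ and $y+d$ are binary vectors and
$$V(y)=V(y+d),\qquad B(y)=b,\qquad B(y+d)=b'.$$
For $y\in\mathcal Y_d$ and any $x$, the inputs $(x,y)$ and $(x,y+d)$ produce the same $(M,R)$. Together with $b$ and $b'$, this pair determines $x+y$ and $x+y+d$, hence also $d$. Thus
$$\sum_d|\{0,1\}^k+\mathcal Y_d|\le2^{n_1+n_2\log3+o(k)}=2^{k+\tau n_2+o(k)}.$$
By (7), $\sum_d|\mathcal Y_d|^\tau\le2^{\tau n_2+o(k)}$.

Let $D=Y^1-Y$, and let $\pi_d$ be its distribution given $(B,B^1)=(b,b')$. Under this conditioning, $Y\in\mathcal Y_D$, so Jensen's inequality gives
$$H(D|b,b')+\tau H(Y|D,b,b')\le\sum_d\pi_d\log\frac{|\mathcal Y_d|^\tau}{\pi_d}\le\tau n_2+o(k).$$
We average over $(b,b')$ and use $H(Y|D,B,B^1)\ge H(Y|B,B^1)-H(D|B,B^1)$ to get
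$$(1-\tau)H(D|B,B^1)+\tau H(Y|B,B^1)\le\tau n_2+o(k).$$
By (4), $H(Y|B,B^1)\ge H(V)-2I(V;B)=n_2-o(k)$. Since $\tau<1$,
$$H(Y^1-Y|B,B^1)=o(k).\tag{8}$$

Now let $\Theta=(B^1,\dots,B^\ell,\,Y^2-Y^1,\dots,Y^\ell-Y^1)$, and let $T$ be the set of coordinates on which $Y^1,\dots,Y^\ell$ all agree. Property 1 follows from (5) and from (8) applied to the pairs $(Y^1,Y^t)$. Property 2 follows from (6), because $(V,\Theta)$ determines $Y^1$.

For $i\notin T$, some difference $Y^t_i-Y^1_i$ is $\pm1$, so $\Theta$ determines $Y^1_i$. By (8), $H(Y_{T^c}|B,\Theta)=o(k)$. Hence
$$k-\mathbb E|T|-o(k)\le H(Y_{T^c}|\Theta)\le n_1+o(k),$$
which is Property 3. ∎

*Proof for $f=x\wedge y$.* We use the fact that deleting a $\delta$-random set from a uniform set costs little entropy. The resulting set has entropy
$$kh_2\big((1-\delta)/2\big)\ge(1-\delta^2)k.\tag{9}$$
Let $\xi=Y^0\cap\dots\cap Y^\ell$. Let $\mathbf B=(B^1,\dots,B^{\ell'})$, where $\ell'\ge\ell$ tends to infinity so slowly that $I(Y;\mathbf B)=o(k)$.

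**Step 1: construction of $\Theta$ and $T$.** Fix $\delta\in(0,1)$, and let $J$ be an independent $(1-\delta)$-random set. The inputs $(x,y)=(Y\cap J,Y^t)$ produce the same $(M,R)$ for all $t$. So $(M,R,\mathbf B)$ determines the sets $Y\cap J\cap Y^t$ for $1\le t\le\ell'$. The intersection of the first $\ell$ of them is $\xi\cap J$. By (6), the union of all of them is at expected distance $o(k)$ from $Y\cap J$. Therefore
$$H(Y\cap J,\,\xi\cap J\,|\,\mathbf B)\le H(M,R)+o(k)\le k+o(k).$$
By (9) and $I(Y;\mathbf B)=o(k)$,
$$H(\xi\cap J\,|\,Y\cap J,\mathbf B)\le\delta^2k+o(k).\tag{10}$$

Apply Lemma 2 with $\Phi_i=(Y_i,\xi_i)$ and $C=\mathbf B$. Since $\xi$ is a function of $(Y,\mathbf B)$, we have $\gamma(1)=k-o(k)$. By (10), $\gamma(1-\delta)\le(1-\delta+\delta^2)k+o(k)$. For $\lambda\le1-\delta$, concavity gives
$$\frac{\gamma(1)-\gamma(\lambda)}{1-\lambda}\ge\frac{\gamma(1)-\gamma(1-\delta)}{\delta}\ge(1-\delta)k-o(k).$$
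As $\delta$ is arbitrary, $\gamma(\lambda)\le\lambda k+o(k)$ for every fixed $\lambda\in(0,1)$.

Let $\lambda\to0$ so slowly that $\gamma(\lambda)/\lambda\le k+o(k)$, and put $\Theta=(\mathbf B,J_\lambda,\Phi_{J_\lambda})$. Then
$$I(Y;\Theta)\le I(Y;\mathbf B)+\gamma(\lambda)=o(k),$$
which is Property 1. In particular $\sum_iH(Y_i|\Theta)\ge k-o(k)$. Lemma 2 gives $\sum_iH(\Phi_i|\Theta)\le k+o(k)$, so
$$\sum_iH(\xi_i|Y_i,\Theta)=o(k).$$
Let $T$ be the set of $i$ with $\Pr(\xi_i=1|Y_i=1,\Theta)>1/2$. Since $\xi\subseteq Y$ and $\min\{a,1-a\}\le h_2(a)$,
$$\mathbb E\,d_H(\xi,\,Y\cap T)=o(k).\tag{11}$$
The set $Y^1\cap\dots\cap Y^\ell$ is a function of $(V,\Theta)$. By (6), its expected distance from $\xi$ is at most $k/(\ell+1)$. With (11), this gives Property 2.

**Step 2: the size of $T$.** By Lemma 1, take a uniform $Y^*$, independent of $\Theta$, with $\mathbb E\,d_H(Y,Y^*)=o(k)$. Fix a new $\delta\in(0,1)$, and let $\Delta$ be a $\delta$-random set independent of all previous variables.

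Consider the inputs $(x,y)=(\Delta^c,Y^t)$ for $0\le t\le\ell$. They produce the same $R$, which is a function of $(\Delta,V)$, and their outputs are $Y^t\setminus\Delta$. By (9) and the alphabet sizes of $L$ and $R$,
$$H(R\,|\,Y^t\setminus\Delta)\le\delta^2k+o(k),\qquad H(Y\setminus\Delta\,|\,R)\le n_1+o(k).\tag{12}$$

Let $\mathbf Y=(Y^0,\dots,Y^\ell)$. For sets $F,F'$ determined by $\mathbf Y$, the variables $\Delta\cap F$ and $\Delta\cap F'$ are independent given $(\mathbf Y,\Delta\cap F\cap F')$. The Shannon inequality
$$H(R|C)\le H(R|C,P)+H(R|C,P')+I(P;P'|C)$$
thus gives
$$H(R|\mathbf Y,\Delta\cap F\cap F')\le H(R|\mathbf Y,\Delta\cap F)+H(R|\mathbf Y,\Delta\cap F').$$
Applying this to $Y^0,\dots,Y^\ell$ and using (12), we obtain
$$H(R|\mathbf Y,\Delta\cap\xi)\le(\ell+1)\delta^2k+o(k).$$

Here $\mathbf Y$ is a function of $(Y,\Theta)$, and $\mathbb E|\xi\setminus T|=o(k)$ by (11). So the same bound holds for $H(R|Y,\Theta,\Delta\cap T)$. This entropy equals $H(R|V,\Theta,\Delta\cap T)$, because $R$ is a function of $(\Delta,V)$ and $\Delta$ is independent of $(Y,\Theta)$.

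Let $W=Y^*\setminus\Delta$, so that $W\simeq Y\setminus\Delta$. The second bound in (12) now gives
$$H(W|V,\Theta,\Delta\cap T)\le n_1+(\ell+1)\delta^2k+o(k).\tag{13}$$
On the other hand, the coordinates of $W$ are independent given $(\Theta,\Delta\cap T)$. As in (9),
$$H(W|\Theta,\Delta\cap T)\ge k-\delta\,\mathbb E|T|-\delta^2k.\tag{14}$$

We have $V\preceq(\Theta,Y^*)$ and $H(V|\Theta)=n_2+o(k)$. Lemma 3, applied to all $k$ coordinates, together with (13) and (14), yields
$$
\begin{aligned}
\delta n_2-o(k)&\le H(V|\Theta,\Delta,Y^*_{\Delta^c})\le H(V|\Theta,\Delta\cap T,W)\\
&\le H(V)+H(W|V,\Theta,\Delta\cap T)-H(W|\Theta,\Delta\cap T)\\
&\le\delta\,\mathbb E|T|+(\ell+2)\delta^2k+o(k).
\end{aligned}
$$
Dividing by $\delta$, which is arbitrary, gives Property 3. ∎

From now on, the two functions are treated together.

**Lemma 5.** *There are a fixed set $T$ with $|T|=n_2+o(k)$ and a pair $(Y,\hat Y)$ such that*
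$$Y\text{ is uniform},\qquad\mathbb E\,d_H(Y,\hat Y)=o(k),\qquad V(\hat Y)\simeq Y_T.$$
*Likewise, there are a set $S$ with $|S|=n_1+o(k)$ and such a pair $(X,\hat X)$ with $U(\hat X)\simeq X_S$.*

*Proof.* In Lemma 4, let $\ell\to\infty$ slowly and rename the uniform vector $\hat Y$. Then $H(\hat Y_T|V,\Theta)=o(k)$. Also
$$H(\hat Y_T|\Theta)\ge\mathbb E|T|-o(k)\ge H(V)-o(k),$$
so $H(V|\hat Y_T,\Theta)=o(k)$. By Lemma 1, take a uniform $Y$, independent of $\Theta$, with $\mathbb E\,d_H(Y,\hat Y)=o(k)$.

By averaging, there is a value of $\Theta$ given which these two conditional entropies and the expected distance are all $o(k)$. Condition on this value. Then $T$ is fixed, $Y$ is still uniform, and $V\simeq\hat Y_T\simeq Y_T$. The size of $T$ follows from (4). The second assertion follows by exchanging
$$(x,U,A,M,L,n_1)\longleftrightarrow(y,V,B,N,R,n_2).\qquad∎$$

### B. Proof of Theorem 2

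Take any joint distribution of $(X,Y)$ with uniform marginals. Draw $\hat X$ from $X$ and $\hat Y$ from $Y$ according to Lemma 5, and run the code on $(\hat X,\hat Y)$. With $Z=f(X,Y)$, we have
$$U\simeq X_S,\qquad V\simeq Y_T,\qquad(M,N)\preceq(X_S,Y_T),\qquad Z\preceq(L,R).\tag{15}$$

**Lemma 6.** *For any such distribution, $(X_{T^c},Z_T)\preceq(M,R)$ and $(Y_{S^c},Z_S)\preceq(L,N)$.*

*Proof.* By symmetry, it suffices to prove the first relation. Fix $\ell\ge2$. Draw $(Y^t,\hat Y^t)$, $1\le t\le\ell$, from the distribution of $(Y,\hat Y)$ given $(V,Y_T)$, conditionally independently of each other and of all previous variables. Let $\mathbf B=(B(\hat Y^t))_{t\le\ell}$. By (4) and $V\simeq Y_T$,
$$I(\mathbf B;X,Y,\hat X,\hat Y)\le\ell\, I(B;V,Y_T)=o(k).\tag{16}$$

The inputs $(\hat X,\hat Y^t)$ all produce the original $(M,R)$. Thus $(M,R,\mathbf B)$ determines each $f(\hat X,\hat Y^t)$, and so $f(X,Y^t)\preceq(M,R,\mathbf B)$. Since $f$ is monotone, the coordinatewise maximum of the vectors $f(X,Y^t)$ is $f(X,G)$, where $G=Y^1\cup\dots\cup Y^\ell$.

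We have $G_T=Y_T$. For $i\notin T$, let $p_i=\Pr(Y_i=0|V,Y_T)$. As $V\preceq Y_T$, we have $\sum_{i\notin T}\mathbb E[1-h_2(p_i)]=o(k)$, and hence $\sum_{i\notin T}\mathbb E|p_i-1/2|=o(k)$. So the expected number of zeros of $G$ outside $T$ is
$$\sum_{i\notin T}\mathbb E\,p_i^\ell\le2^{-\ell}k+o(k).$$
Whenever $G_i=1$, the value $f(X_i,G_i)$ determines $X_i$. Therefore
$$H(X_{T^c},Z_T|M,R,\mathbf B)\le kh_2(2^{-\ell})+o(k).$$
We remove $\mathbf B$ by (16) and let $\ell\to\infty$. ∎

We now choose the joint distribution. Let $Y$ be uniform, let $E$ be an independent $\delta$-random set, and obtain $X$ by flipping $Y$ on $E$. Write $H(Z_i)=\log q-\eta$.

- For the sum, take $\delta=1/3$. Then $Z_i$ is uniform and $\eta=0$.
- For AND, take any small $\delta>0$. Then $\eta\le\delta^2$ by (9).

In both cases, $\eta/\delta$ can be made arbitrarily small. Since $f(0,1)=f(1,0)$, the value $Z_i$ is constant for $i\in E$ and is a function of $Y_i$ for $i\notin E$. In particular, $H(Y_i|Z_i)\ge\delta$.

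**The blocks are complementary.** Let $O=S^c\cap T^c$. By (15) and the alphabet sizes, $H(L,R|Z)\le\eta k+o(k)$. By Lemma 6, $Y_O\preceq(L,N)$. Using (15) again,
$$\delta|O|\le H(Y_O|Z,X_S,Y_T)\le\eta k+o(k).$$
The set $O$ does not depend on $\delta$, so $|O|=o(k)$. As $|S|+|T|=k+o(k)$, also $|S\cap T|=o(k)$. Changing $o(k)$ coordinates affects neither (15) nor Lemma 6, so we may take $T=S^c$. Then $X_S$ and $Y_T$ are independent, and $H(U,V)=k-o(k)$.

**There is no interference.** We have $H(X_S,Z_T)\ge n_1+n_2\log q-\eta k-o(k)$. Lemma 6 and the alphabet sizes of $M$ and $R$ give
$$H(M)\ge n_1-\eta k-o(k),\qquad H(M|X_S,Z_T)\le\eta k+o(k).$$
By (15), Lemma 3 applies with $Q=M$, $C=X_S$ and the random set $E\cap T$. Since $Z_T$ is a function of $(E\cap T,Y_{T\setminus E})$,
$$\delta H(M|X_S)\le H(M|X_S,Z_T)+o(k)\le\eta k+o(k).$$
Thus $H(M|U)\le(\eta/\delta)k+o(k)$, and
$$H(U|M)=H(U)-H(M)+H(M|U)\le(2\eta/\delta)k+o(k).$$
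The distribution is symmetric in $X$ and $Y$, so the same bounds hold for $N$ and $V$. For the sum, $\eta=0$. For AND, let $\delta\to0$ slowly. This proves Theorem 2. ∎

## V. An Application to Upper Bounds on the Computing Capacity

### A. The Computing Capacity and the Entropy Region

Let $\overline{\Gamma_p^*}$ be the closure of the set of vectors $(H(\zeta_F))_{F\subseteq[p]}$, over all finite random variables $\zeta_1,\dots,\zeta_p$. It is a convex cone [16]. Its elements are polymatroids, that is, nondecreasing submodular functions that vanish at $\emptyset$.

**Theorem 3.** *Let $f$ be as in Theorem 1(b). From every nonzero integer polymatroid $h$ on $[p]$, one can construct a network $\mathcal N$ and an integer $\kappa$ such that $\mathcal C(\mathcal N,f)\le\kappa$, with equality if and only if $h\in\overline{\Gamma_p^*}$.*

*Proof.* By Theorem 1, it suffices to construct an instance that is weakly solvable exactly when $h\in\overline{\Gamma_p^*}$. Instances of this kind are due to Chan and Grant [12]. We give a short version suited to Definition 1, using a common message as in index coding [20].

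Let $r_i=h(\{i\})$ and $c=\sum_ir_i-h([p])$. A hub is joined to each $o_i$ by an incoming edge of capacity $r_i$. It sends a message $C$ to a relay over an edge of capacity $c$. For each $F\subseteq[p]$ and $i\notin F$, there is a receiver that demands $V_i$. It has the following incoming edges:

- one of capacity $c$ from the relay;
- one of capacity $r_l$ from each $o_l$ with $l\in F$;
- one of capacity $h(F\cup\{i\})-h(F)$ from the hub.

**Direct Part.** Let $h\in\overline{\Gamma_p^*}$. Take type classes $\mathcal T$ of length $m$ whose entropy vectors tend to $h$, with $m$ growing fast enough. Their projections satisfy $|\mathcal T_F|=2^{mh(F)+o(m)}$. By symmetry, all fibers of the projection $\mathcal T_{F\cup\{i\}}\to\mathcal T_F$ have the same size.

Let $V_i$ range over $\mathcal T_{\{i\}}$, identified with a cyclic group, and let $\Omega$ be the product of these groups. A random choice shows that $\Omega$ is covered by
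$$\big\lceil(1+\ln|\Omega|)\,|\Omega|/|\mathcal T|\big\rceil=2^{cm+o(m)}$$
translates of $\mathcal T$. Let $C$ name a translate containing $V$. Given $C$ and $V_F$, there are $|\mathcal T_{F\cup\{i\}}|/|\mathcal T_F|$ possibilities for $V_i$, and the hub names the correct one. All demands are met on all of $\Omega$.

**Converse Part.** Take a weak solution. Let $V$ be uniform on $\mathcal W$, and put $g(F)=H(V_F|C)/m$. The demands and the size of $\mathcal W$ give
$$g(F\cup\{i\})-g(F)\le h(F\cup\{i\})-h(F)+o(1),\qquad g([p])\ge h([p])-o(1).$$
Summing along a maximal chain from $\emptyset$ to $F$ gives $g(F)\le h(F)+o(1)$. Summing along one from $F$ to $[p]$ gives $g(F)\ge h(F)-o(1)$. Each $g$ is a nonnegative combination of entropy vectors, so $h\in\overline{\Gamma_p^*}$. ∎

### B. The Tightness of Upper Bounds

Yashfe [14, Theorem 1] proved that no algorithm decides, given $p$ and an integer vector, whether the vector lies in $\overline{\Gamma_p^*}$. Being a polymatroid is decidable, so Theorem 3 gives the following.

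**Corollary 1.** *Fix $f$ as in Theorem 1(b), for example the arithmetic sum or the maximum of two bits. It is undecidable, given $\mathcal N$ and an integer $\kappa$, whether $\mathcal C(\mathcal N,f)=\kappa$.*

**Corollary 2.** *Fix such an $f$. Let $\mathcal U(\mathcal N)$ be an upper bound on $\mathcal C(\mathcal N,f)$ for which the inequality $\mathcal U(\mathcal N)\ge\kappa$ is decidable. Then $\mathcal U$ is not tight on infinitely many networks.*

*Proof.* Otherwise, this test and a finite table of exceptions would decide whether $\mathcal C(\mathcal N,f)=\kappa$ for the networks of Theorem 3. ∎

Corollary 2 applies to the bounds of [7] and [8], and to any bound given by an effectively constructed finite linear program with rational data. Thus no bound of this kind can close the gap found in [1] on all networks.

Finally, consider the reverse butterfly network with unit edges. Its nine edges carry the eight messages of Definition 2 and one middle message. The middle message is a function of $(U,V)$, and both $M$ and $N$ are functions of it.

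**Corollary 3.** *The computing capacity of the binary maximum over the reverse butterfly network is strictly less than 2.*

*Proof.* The capacity is at most 2, and the maximum is AND after complementing inputs and output. Capacity 2 would give a tight butterfly code with $\alpha=\beta=1$ in which $(M,N)$ takes at most $2^{m+o(m)}$ values. But Theorem 2 gives $H(M,N)=2m-o(m)$. ∎

## VI. Conclusion

We have classified the nonconstant Boolean and symmetric functions of binary sources according to the difficulty of their zero-error computing capacity. Parities are governed by a minimum cut. For all the others, the capacities determine weak solvability of every network coding instance, and hence the closure of the entropy region. Two binary sources and one sink already suffice.

Corollary 1 concerns the exact value of the capacity. We have not proved that the capacity cannot be approximated. However, by Theorem 3, an approximation algorithm for any one of the hard functions would certify non-membership for every integer vector outside $\overline{\Gamma_p^*}$. We have also not treated larger source alphabets, or functions that are neither two-valued nor symmetric, such as $(x,\,x\wedge y)$.

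## Appendix: Proofs of Lemmas 1–3

*Proof of Lemma 1.* Let $p_i=\Pr(P_i=1|\Theta,P_1,\dots,P_{i-1})$. For $i=1,\dots,k$ in turn, given $\Theta$ and the earlier coordinates of both vectors, couple $P_i$ maximally with a Bernoulli$(\lambda)$ bit $P_i'$. Then $P'$ is $\lambda$-random and independent of $\Theta$, and $\Pr(P_i\ne P_i')=\mathbb E|p_i-\lambda|$. Pinsker's inequality and the chain rule give
$$\sum_i\mathbb E(p_i-\lambda)^2\le I(P;\Theta).$$
By the Cauchy–Schwarz inequality, $\mathbb E\,d_H(P,P')\le\sqrt{kI(P;\Theta)}$. ∎

*Proof of Lemma 2.* Differentiating $\gamma(\lambda)=\sum_F\lambda^{|F|}(1-\lambda)^{k-|F|}H(\Phi_F|C)$ gives
$$\gamma'(\lambda)=\sum_iH\big(\Phi_i\,\big|\,\Phi_{J_\lambda\setminus\{i\}},J_\lambda,C\big).$$
Each term is nonincreasing in $\lambda$, because the sets $J_\lambda$ can be coupled to increase with $\lambda$. Hence $\gamma$ is concave. Since $\gamma(0)=0$, we have $\gamma'(\lambda)\le\gamma(\lambda)/\lambda$. The sum in the lemma is at most $\gamma'(\lambda)$. ∎

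*Proof of Lemma 3.* We have $I(E;Q,C,Y_T)\le H(Q|C,Y_T)=o(k)$. By Lemma 1, there is a $\delta$-random set $E'\subseteq T$, independent of $(Q,C,Y_T)$, with $\mathbb E\,d_H(E,E')=o(k)$. Then $(E,Y_{T\setminus E})\simeq(E',Y_{T\setminus E'})$.

The concavity in Lemma 2, with conditioning on $(Q,C)$, gives
$$H(Y_{T\setminus E'}|E',Q,C)\ge(1-\delta)H(Y_T|Q,C).$$
Also $H(Y_{T\setminus E'}|E',C)=(1-\delta)|T|$. Subtracting,
$$I(Q;Y_{T\setminus E'}|E',C)\le(1-\delta)I(Q;Y_T|C)\le(1-\delta)H(Q|C).$$
Therefore $H(Q|C,E',Y_{T\setminus E'})\ge\delta H(Q|C)$, and the lemma follows. ∎

## References

[1] X. Guang and R. Zhang, "Zero-error distributed function compression for binary arithmetic sum," arXiv:2305.06619, 2023.

[2] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, no. 2, 1979.

[3] H. Witsenhausen, "The zero-error side information problem and chromatic numbers," *IEEE Trans. Inf. Theory*, vol. 22, no. 5, 1976.

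[4] A. Orlitsky and J. R. Roche, "Coding for computing," *IEEE Trans. Inf. Theory*, vol. 47, no. 3, 2001.

[5] A. Giridhar and P. R. Kumar, "Computing and communicating functions over sensor networks," *IEEE J. Sel. Areas Commun.*, vol. 23, no. 4, 2005.

[6] R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, "Network coding for computing: Cut-set bounds," *IEEE Trans. Inf. Theory*, vol. 57, no. 2, 2011.

[7] C. Huang, Z. Tan, S. Yang, and X. Guang, "Comments on cut-set bounds on network function computation," *IEEE Trans. Inf. Theory*, vol. 64, no. 9, 2018.

[8] X. Guang, R. W. Yeung, S. Yang, and C. Li, "Improved upper bound on the network function computing capacity," *IEEE Trans. Inf. Theory*, vol. 65, no. 6, 2019.

[9] R. Zhang, J. Yang, and X. Guang, "Asymmetric zero-error distributed function compression: A set-theoretic approach," arXiv:2612.16398, 2026.

[10] B. Rai and B. Dey, "On network coding for sum-networks," *IEEE Trans. Inf. Theory*, vol. 58, no. 1, 2012.

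[11] S. Kamath, V. Anantharam, D. Tse, and C.-C. Wang, "The two-unicast problem," arXiv:1506.01105, 2015.

[12] T. Chan and A. Grant, "Dualities between entropy functions and network codes," *IEEE Trans. Inf. Theory*, vol. 54, no. 10, 2008.

[13] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," *IEEE Trans. Inf. Theory*, vol. 69, no. 6, 2023.

[14] G. Yashfe, "On the recognition problem for limits of entropy functions," arXiv:2509.06302, 2025.

[15] M. Langberg and M. Effros, "Source coding for dependent sources," in *Proc. IEEE Inf. Theory Workshop*, 2012.

[16] Z. Zhang and R. W. Yeung, "A non-Shannon-type conditional inequality of information quantities," *IEEE Trans. Inf. Theory*, vol. 43, no. 6, 1997.

[17] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, no. 3, 1986.

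[18] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inf. Control*, vol. 36, no. 2, 1978.

[19] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," in *Proc. ACM-SIAM Symp. Discrete Algorithms*, 2012.

[20] M. Effros, S. El Rouayheb, and M. Langberg, "An equivalence between network coding and index coding," *IEEE Trans. Inf. Theory*, vol. 61, no. 5, 2015.

[21] R. Koetter, M. Effros, T. Ho, and M. Médard, "Network codes as codes on graphs," in *Proc. Conf. Inf. Sci. Syst.*, 2004.

[22] L. Kühne and G. Yashfe, "On entropic and almost multilinear representability of matroids," arXiv:2206.03465, 2022.
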